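\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\rb}{\bar\rho}
\newcommand{\pb}{\bar\psi}
\newcommand{\dr}{\delta\rho}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Freezing a dipolar quantum fluid by heat alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dipolar condensate can form a supersolid when it is heated. This is known
from experiments and simulations of strongly dipolar gases, where temperature
displaces a transition that is already present in the ground state. Here we
prove the effect for the finite-temperature extended Gross-Pitaevskii
functional, in the limit of wide harmonic traps and nearly balanced contact and
dipolar interactions, with no assumption on the density pattern. In this limit
every fluid freezes upon heating, and at fixed condensate number further
heating does not melt it. The result includes gases whose scattering length $a$
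is at least the dipolar length $a_d$, which have no supersolid ground state at
any density or confinement. For a dilute gas with $a=a_d$, freezing occurs
between $1.57$ and $2.14$ times the temperature $\hbar^2/(k_{\rm B}ma_dD)$,
where $D$ is the extent of the condensate along the dipoles. The effect
persists at fixed total atom number, where we obtain an explicit condition for
the gas to freeze and then melt again.
\end{abstract}

\maketitle

Condensates of magnetic atoms can develop density modulations while remaining
phase coherent \cite{Tanzi,Boettcher,Chomaz}. Measurements on dysprosium showed
that such supersolids can be more strongly modulated in a warmer gas
\cite{Sohmen}. S\'anchez-Baena \emph{et al.} \cite{Source} explained this with
a finite-temperature extended Gross-Pitaevskii equation (TeGPE), in which
thermal excitations act as a focusing nonlinearity (see also
Ref.~\cite{Aybar}). Their numerical solutions, and later ones for tubes, layers
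and finite traps \cite{Tube,He,Yu,Quasi2D,Kusch}, show that heating shifts the
supersolid transition towards weaker dipolar interactions. Path-integral Monte
Carlo simulations of 400 trapped atoms found freezing followed by melting at
fixed total atom number \cite{Bombin}. Simulations of a tube above half the
condensation temperature found melting, and left the behaviour at lower
temperatures open \cite{Cylinder}.

These results are numerical, and concern gases close to a zero-temperature
transition. They do not tell whether such a transition is needed, whether every
fluid eventually freezes, or what sets the freezing temperature. We answer
these questions analytically for wide traps. In particular, we show that heat
produces a modulated condensate for interactions that cannot produce one at
zero temperature.

We consider atoms of mass $m$, polarized along $y$, with the interaction
\begin{equation}
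\tilde V({\bf k})=\frac{4\pi\hbar^2}{m}(a-a_d)+C_3\frac{k_y^2}{k^2},
\qquad C_3=\frac{12\pi\hbar^2a_d}{m}.
\end{equation}
The harmonic trap $U$ has principal axes $x,y,z$. It confines the atoms along
$y$ only (a slab), along $x$ and $y$ (the tube of Ref.~\cite{Source}), or along
all three axes. Equilibrium states are the global minimizers of the TeGPE free
energy
\begin{equation}\label{F}
F=\!\int\!{\rm d}{\bf r}\Big[\frac{\hbar^2|\nabla\psi|^2}{2m}+U\rho
+\frac{\rho\,V\!*\!\rho}{2}+f_{\rm qu}+f_{\rm th}\Big]
\end{equation}
at a given condensate number $N_{\rm c}=\int\rho$, where $\rho=\psi^2$. Quantum
\cite{Lima} and thermal \cite{Source} fluctuations contribute
\begin{align}
f_{\rm qu}(\rho)&=\frac{8m^{3/2}}{15\pi^2\hbar^3}
\langle\tilde V_+^{5/2}\rangle\rho^{5/2},\\
f_{\rm th}(\rho)&=k_{\rm B}T\!\int\!\frac{{\rm d}{\bf k}}{(2\pi)^3}
\ln\frac{1-e^{-\varepsilon/k_{\rm B}T}}{1-e^{-\tau/k_{\rm B}T}},
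\end{align}
where $\tau=\hbar^2k^2/2m$, $\varepsilon^2=\tau(\tau+2\rho\tilde V_+)$,
$\tilde V_+=\max(\tilde V,0)$, and $\langle\cdot\rangle$ is the angular
average. For $a\ge a_d$ one has $\tilde V_+=\tilde V$, and Eq.~(\ref{F}) is the
functional of Ref.~\cite{Source} with no need for a momentum cutoff. For
$a<a_d$ the positive part is the usual prescription for $f_{\rm qu}$. We use it
for $f_{\rm th}$ as well, in place of a cutoff. It affects a vanishing solid
angle in the limit taken below.

At $T=0$ and $a\ge a_d$, every term of $F$ is convex in $\rho$, and
$f_{\rm qu}$ is strictly convex. By the standard argument \cite{LSY}, the
ground state is then unique and has all the symmetries of the trap. There is
no supersolid, whatever the density and the trap frequencies.

To see what heating does, we start from the Thomas-Fermi profile $\rb$ at
$a=a_d$. This is an inverted parabola \cite{ODell} with peak density $\rho_0$
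and extent $D=2R$ along the dipoles. Apart from the shape of the trap, the
problem has four parameters,
\begin{equation}\label{par}
\begin{aligned}
\eta&=(12\pi a_d\rho_0R^2)^{-1/2},& b&=\frac{a-a_d}{3a_d\,\eta},\\
\gamma&=\tfrac{64}{5}a_d^2\rho_0R,&
\theta&=\frac{k_{\rm B}T\,ma_dD}{\hbar^2}.
\end{aligned}
\end{equation}
Here $\eta$ is the ratio of the healing length to $R$, while $b$, $\gamma$ and
$\theta$ measure the residual contact interaction, the quantum fluctuations and
the temperature. By the \emph{wide-trap limit} we mean $\eta\to0$ at fixed trap
shape, with $b$, $\gamma$ and $\theta$ tending to finite values. Thus
$a/a_d\to1$, as for the roton of a thick layer \cite{Santos}. The dilute case
$\gamma\to0$ is included if $b\ge0$ and $\eta^2/\gamma\to0$. At given $\theta$,
the last condition says that $\rho_0$ far exceeds the density of thermal atoms.

From now on, lengths and densities are measured in units of $R$ and $\rho_0$.
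Unconfined directions are periodic with any period of at least $R$, and
integrals are taken per unit length in these directions. The coarse-grained
equilibrium density always tends to $\rb$ (see Methods), so that
\begin{equation}
\M=\int{\rm d}{\bf r}\,(\sqrt\rho-\sqrt{\rb})(\rho-\rb)\ge0
\end{equation}
measures the contrast of short-scale modulations. We call the gas \emph{fluid}
if $\M\to0$ for its equilibrium states, and \emph{solid} if $\M$ stays bounded
away from zero. With $b_-=\max(-b,0)$ and $\beta=\sqrt{108\gamma\theta/(5\pi)}$,
our main result is that the following statements hold in the wide-trap limit.

(i) In any trap, the gas is fluid if
\begin{equation}\label{fluid}
\sigma\equiv\theta+\frac{b_-^2}{13\gamma}<\frac{\pi}{2}.
\end{equation}

(ii) In any trap, the gas is solid if
\begin{equation}\label{solid}
\frac{9\pi}{32}\theta>\frac{4\sqrt2}{3}+\frac{16}{15}(b+\beta)
+\frac{75\pi}{64}\gamma .
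\end{equation}
In a slab, every equilibrium state then breaks translational symmetry.

(iii) For $\gamma>0$ and at fixed $N_{\rm c}$, a solid stays solid upon
heating, and a fluid stays fluid upon cooling.

(iv) In a tube, let $\theta$ exceed a constant that depends only on
$\omega_x/\omega_y$. Then every equilibrium state breaks translational symmetry
along the axis, provided that $|b|$ and $\gamma>0$ are small enough, depending
on $\theta$, and $b_-^2\le\gamma$.

Since $\beta$ grows only as $\sqrt\theta$, Eq.~(\ref{solid}) holds for all
large $\theta$, whatever $b$ and $\gamma$. Every fluid therefore freezes, on
either side of $a=a_d$. For $b\ge0$ the solid has no counterpart at zero
temperature. At $b=\gamma=0$, the two conditions confine freezing to the window
\begin{equation}\label{Tf}
\frac{\pi}{2}\le\frac{k_{\rm B}T\,ma_dD}{\hbar^2}
\le\frac{128\sqrt2}{27\pi}<2.14 .
\end{equation}
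The window involves the density and the trap only through $D$. Its lower edge
excludes all patterns of any amplitude, and so also applies to a first-order
transition. The roton instability is located more sharply, at
$2.09<\theta<2.14$. For $\gamma>0$, the modulations in (ii) have a
root-mean-square wave number of order $1/(R\sqrt\eta)$ perpendicular to the
dipoles.

The mechanism is entropic. Reference \cite{Source} observed that the thermal
potential $f_{\rm th}'$ decreases with density. We use the stronger fact that
the entropy $-\partial_Tf_{\rm th}$ is strictly convex in the density at every
temperature. Because the trap and the interactions pin the coarse-grained
density, any modulation about it raises the entropy. For columns aligned with
the dipoles, the contact repulsion and the dipolar attraction nearly cancel.
The remaining cost is the kinetic energy of the columns and the dipolar energy
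due to their finite length. At the best column spacing this cost falls off as
$1/D$, whereas the gain in a dilute gas is proportional to $T$. Their balance
gives the scale in Eq.~(\ref{Tf}).

We next fix the total atom number $N$. For this we add the standard
leading-order relation $N_{\rm c}/N=1-(T/T_{\rm c})^{(3+j)/2}$ \cite{PS}, where
$j$ is the number of confined directions and $T_{\rm c}$ is the semiclassical
condensation temperature. For $\gamma>0$ the thermal fraction vanishes in the
wide-trap limit, and Eqs.~(\ref{fluid}) and (\ref{solid}) are unchanged. The
dilute case with $a=a_d$ allows temperatures comparable to $T_{\rm c}$. The
condensate then shrinks as it is heated, and
\begin{equation}\label{reent}
\theta(T)=\theta_{\rm c}\,\frac{T}{T_{\rm c}}
\Big[1-\Big(\frac{T}{T_{\rm c}}\Big)^{(3+j)/2}\Big]^{1/(2+j)} ,
\end{equation}
where $\theta_{\rm c}=k_{\rm B}T_{\rm c}ma_dD_0/\hbar^2$ and $D_0$ is the
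extent at $T=0$. For $\theta_{\rm c}\ge3.8$, this gives
$\theta(0.8T_{\rm c})>2.14$ in all three geometries, while $\theta<\pi/2$ near
$T=0$ and near $T_{\rm c}$. The gas is thus fluid, solid and fluid again before
it loses its condensate. This is an analytic instance of the freezing and
melting found numerically, at other parameters, in Ref.~\cite{Bombin}. As in
Ref.~\cite{Cylinder}, the modulation disappears below the transition to the
normal gas.

Statements (i)--(iv) are theorems about the functional (\ref{F}). We do not
derive this functional from the many-body Hamiltonian, and it omits the
long-wavelength fluctuations that limit order in an infinite tube or slab.
Power counting indicates that it is well suited to our limit, since the loop
parameters $\eta\theta$ and $\eta\gamma$, the local depletion, and the ratio of
the healing length to the modulation length all vanish. The minimizers are
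strictly positive, so that at each $\eta$ they have a nonzero superfluid
stiffness \cite{Leggett} and are supersolids in the sense of
Ref.~\cite{Source}. We determine neither the size of this stiffness nor the
optimal pattern. For dysprosium with $D=5\,\mu$m, the temperature unit in
Eq.~(\ref{Tf}) is about $90$\,nK. The experiment of Ref.~\cite{Sohmen} has
$a_d/a\approx1.46$, however, and lies outside the range of our bounds. The most
direct test would be to look for thermal modulations in a weakly confined gas
with $a\ge a_d$.

\section{Methods}

\subsection{The thermal free energy}
We use physical units with $\hbar=k_{\rm B}=1$ up to Eq.~(\ref{fpp}). A mode
contributes $G(x)=T\ln(1-e^{-\sqrt x/T})$ to $f_{\rm th}$, where
$x=\varepsilon^2$ is affine in $\rho$. The derivative
$G'=[2\varepsilon(e^{\varepsilon/T}-1)]^{-1}$ is positive and decreasing. Hence
$f_{\rm th}$ is concave, and
$0\le f_{\rm th}'\le f_{\rm th}'(0)=\zeta(3/2)\langle\tilde V_+\rangle/\lambda^3$
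with $\lambda^2=2\pi/(mT)$. Moreover,
\begin{equation}\label{entropy}
-\partial_TG'=-\frac{1}{8T^2\sinh^2(\varepsilon/2T)}
\end{equation}
has a positive derivative in $x$. This proves that the entropy is strictly
convex in $\rho$.

The partial-fraction expansion of $\coth$ gives $G''=-T/(2x^2)+r$, with
\[
r=\frac{1}{8x^{3/2}}-T\sum_{n\ge1}\frac{1}{[x+(2\pi nT)^2]^2}.
\]
Bounding the sum by its integral shows that $r\ge0$. Clearly
$r\le1/(8x^{3/2})$, and $G''\le0$ implies $r\le T/(2x^2)$. Since $x\ge\tau^2$,
\[
0\le4\tau^2r\le\min\{1/(2\tau),\,2T/\tau^2\}.
\]
We integrate $(2\tau\tilde V_+)^2G''$ with the density of states
$m^{3/2}\sqrt\tau/(\sqrt2\pi^2)$ and obtain
\begin{equation}\label{fpp}
0\le f_{\rm th}''+\frac{Tm^{3/2}\langle\tilde V_+^{3/2}\rangle}{2\pi\sqrt\rho}
\le\frac{2\sqrt2}{\pi^2}m^{3/2}\sqrt T\langle\tilde V_+^2\rangle .
\end{equation}
The singular term is the familiar classical-field contribution \cite{Shi}.
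Equation (\ref{fpp}) bounds the remainder at all densities and temperatures.

In units of $C_3\rho_0^2R^3$, the free energy reads
\[
F=\int\Big[\frac{\eta^2}{2}|\nabla\psi|^2+U\rho+\frac12\rho P\rho
+\eta\,w(\rho)\Big],
\]
where $P$ multiplies Fourier components by $k_y^2/k^2$. Because
$\tilde V/C_3=\eta b+k_y^2/k^2$, we have
$\langle\tilde V_+^p\rangle/C_3^p\to1/(2p+1)$. With Eq.~(\ref{par}), this gives
$w=b\rho^2/2+\gamma\rho^{5/2}+w_{\rm th}$ and
\begin{equation}\label{wb}
0\le w_{\rm th}''+\frac{3\theta}{4\sqrt\rho}\le\beta,\qquad
0\le w_{\rm th}'\le\theta\sqrt{\theta/\gamma}.
\end{equation}
The second bound uses the identity
\begin{equation}\label{psd}
(\rho_0\lambda^3)^2=\frac{5\pi^2\gamma}{12\,\eta^2\theta^3}
\end{equation}
and has a prefactor $0.43$ to spare. We absorb the factors $1+o(1)$ from the
angular averages into $\gamma$, $\theta$ and $\beta$. This is harmless because
Eqs.~(\ref{fluid}) and (\ref{solid}) are strict.

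At each $\eta$, minimizers exist by the direct method: $F$ is coercive, and the
kinetic and trap energies give compactness of $\psi$ in $L^p$ for $2\le p<6$.
They are strictly positive by Harnack's inequality. Below, $\|\cdot\|$ is the
$L^2$ norm, and $c,C>0$ are constants independent of $\eta$ and of the periods.

\subsection{The Thomas-Fermi profile}
Let the cloud have radii $r_x$, $r_y=1$ and $r_z$, which are infinite in
unconfined directions. Put $p_s=\sum_ix_i^2/(r_i^2+s)$ and
$\Delta_s=\prod_i(1+s/r_i^2)^{1/2}$, so that $\rb=(1-p_0)_+$. The potential of
such an ellipsoid is
$(-\nabla^2)^{-1}\rb=\frac18\int_0^\infty(1-p_s)_+^2\,{\rm d}s/\Delta_s$
\cite{Chandra}. Applying $-\partial_y^2$ gives
\[
P\rb=\frac12\int_{p_s<1}\!\frac{q_s\,{\rm d}s}{\Delta_s},\qquad
q_s=\frac{1-p_s}{1+s}-\frac{2y^2}{(1+s)^2},
\]
which remains valid for infinite radii. The Thomas-Fermi equation is therefore
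solved in the harmonic trap
$U=\mu-\frac12\int_0^\infty q_s\,{\rm d}s/\Delta_s$. For $i=x,z$, the ratio
$3\omega_i^2/\omega_y^2$ is the mean of $(1+s)/(r_i^2+s)$ with weight
$[(1+s)^2\Delta_s]^{-1}$. It tends to $\infty$ as $r_i\to0$ and to $0$ as
$r_i\to\infty$, uniformly in the other radius, so every trap shape occurs.

The potential
\[
W=U+P\rb-\mu=-\frac12\int_{p_s>1}\frac{q_s\,{\rm d}s}{\Delta_s}
\]
vanishes in the cloud and is positive outside. For each $y_0>1$, it obeys
$W\ge c$ on $|y|\ge y_0$. Write $\dr=\rho-\rb$, so that $\int\dr=0$. Up to a
constant, $F/\eta$ is exactly
\begin{equation}
\E=A+B+Y+\int[w(\rho)-w(\rb)],
\end{equation}
with the nonnegative terms
\[
A=\frac\eta2\|\nabla\psi\|^2,\quad B=\frac1{2\eta}\int\dr P\dr,\quad
Y=\frac1\eta\int W\rho .
\]
We denote by $A_\perp$ the part of $A$ due to
$\nabla_\perp=(\partial_x,\partial_z)$.

Since $\pb=\sqrt{\rb}$ has infinite kinetic energy, we also use
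$\psi_*\propto\rb/\sqrt{\rb+\eta}$, normalized to the same atom number. It
satisfies $|\psi_*^2-\rb|\le C\eta$, $|\psi_*-\pb|\le C\sqrt\eta$ and
$\|\nabla\psi_*\|^2\le C\ln(1/\eta)$. Hence $\min\E\le\E[\psi_*^2]=o(1)$.

\subsection{Stability of the fluid}
We bound the thermal gain by the geometric mean of the kinetic and dipolar
energies. Interpolation arguments of this type come from the theory of magnetic
domains \cite{CKO,Cinti}. The version needed here is the following. For any
$\ell>1$ and any bounded function $u$,
\begin{align}\label{interp}
\Big|\int u\,\dr\Big|\le{}&\Big(\frac{2\ell}{\pi}\|\nabla_\perp u\|
+C\|u\|\Big)\sqrt{2\eta B}\nonumber\\
&+C\eta Y\sup|u| ,
\end{align}
where $C$ depends only on $\ell$ and the trap shape.

To prove this, let $Z$ solve $\partial_yZ=u$ with zero mean over $|y|<\ell$.
The Poincar\'e inequality on this interval gives $\|Z\|\le(2\ell/\pi)\|u\|$ and
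$\|\nabla_\perp Z\|\le(2\ell/\pi)\|\nabla_\perp u\|$. Take a smooth cutoff
$0\le\nu(y)\le1$ that equals one for $|y|\le y_0=(1+\ell)/2$ and vanishes for
$|y|\ge\ell$. The Cauchy-Schwarz inequality in Fourier space yields
\[
\Big|\int\partial_y(\nu Z)\,\dr\Big|\le\|\nabla(\nu Z)\|\sqrt{2\eta B},
\]
which gives the first term of Eq.~(\ref{interp}). The difference
$u-\partial_y(\nu Z)$ is bounded by $C\sup|u|$ and is supported in
$|y|\ge y_0$. There $0\le\dr=\rho\le CW\rho$, which gives the second term.

Next we estimate $w(\rho|\rb)\equiv w(\rho)-w(\rb)-w'(\rb)\dr$. Put
$\phi=\psi-\pb$ and $v=\psi+\pb$, so that $\dr=\phi v$. For the functions
$\rho^{3/2}$ and $\rho^{5/2}$, the corresponding remainders are
\begin{gather*}
\phi^2(\psi+\pb/2)\le\phi\,\dr,\\
\phi^2(v^3-\psi^2\pb+\pb^3/2)\ge\tfrac{23}{27}\phi^2v^3 .
\end{gather*}
Define $\Lambda=1+(1+\sqrt\theta)/\sqrt\gamma+b_-/\gamma$ and
$\phi_\Lambda=\min(\phi,\Lambda)$. Our assumptions ensure $\eta\Lambda\to0$. By
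Eq.~(\ref{wb}), $-w_{\rm th}(\rho|\rb)$ is at most $\theta\phi\,\dr$ and at
most $\theta\Lambda|\dr|$, and therefore at most $\theta\phi_\Lambda\dr$.
Furthermore, $bv/2+13\gamma v^2/16$ is at least $-b_-^2/(13\gamma)$, and it is
positive if $\phi>\Lambda$. Since $23/27-13/16>1/30$, we obtain
\[
w(\rho|\rb)\ge-\sigma\phi_\Lambda\dr+\gamma\phi^2v^3/30 .
\]

We now apply Eq.~(\ref{interp}) twice. The function
$u=\min(\psi-\psi_*,\Lambda)$ differs from $\phi_\Lambda$ by $O(\sqrt\eta)$,
and $\|u\|$ and $\int|\dr|$ are bounded. Thus
\begin{equation}\label{J}
J\equiv\!\int\!\phi_\Lambda\dr\le\frac{4\ell}{\pi}\sqrt{A_\perp B}
+o(1)(1+B+Y).
\end{equation}
By Eq.~(\ref{wb}), $w'(\psi^2)$ is uniformly Lipschitz in $\psi\in[0,2]$. The
choice $u=w'(\psi_*^2)-w'(0)$ therefore gives
\begin{equation}\label{lin}
\Big|\int w'(\rb)\,\dr\Big|\le o(1)(1+B+Y).
\end{equation}
Altogether, every state satisfies
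\begin{align}\label{low}
\E\ge{}&A+[1-o(1)](B+Y)-\sigma J\nonumber\\
&+\frac{\gamma}{30}\int\phi^2v^3-o(1).
\end{align}

If $\sigma<\pi/2$, choose $\ell$ with $2\ell\sigma/\pi<1$ and use
$2\sqrt{A_\perp B}\le A+B$. For a minimizer $\E\le o(1)$, so Eqs.~(\ref{J}) and
(\ref{low}) force $A$, $B$, $Y$, $J$ and $\gamma\int\phi^2v^3$ to vanish.
Because $\gamma v^2>1$ wherever $\phi>\Lambda$, we have
$\M\le J+\gamma\int\phi^2v^3\to0$. This proves (i).

For arbitrary $\sigma$, the bound $J\le\Lambda\int|\dr|$ shows that minimizers
obey $A+B+Y\le C\Lambda$. Equation (\ref{interp}) then gives $\int u\,\dr\to0$
for each smooth test function, so the coarse-grained density tends to $\rb$.
If $\gamma$ has a positive limit, then $\Lambda$, $A$, $B$, $Y$ and
$\int\rho^{5/2}$ are all bounded.

\subsection{Modulated states}
Let ${\bf g}({\bf X})$ be a smooth periodic vector field in the $x$-$z$ plane,
and let $n=\nabla\cdot{\bf g}$. Let $\chi$ be a smooth function of the confined
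coordinates, supported strictly inside the cloud, with $\rb+\chi n>0$ on its
support. The trial density
\[
\rho=\psi_*^2+\sqrt\eta\,\nabla_\perp\!\cdot
[\chi\,{\bf g}({\bf r}_\perp/\sqrt\eta)]
\]
has the correct atom number and $Y=0$. A stretch by $1+o(1)$ makes it
commensurate with the periodic boundary conditions. From $k_\perp^2\le k^2$ we
get $B\le\frac12\|{\bf g}\,\partial_y\chi\|^2+o(1)$. Averaging over the fast
oscillations yields
\begin{align}\label{up}
\min\E\le\int\Big\langle&\frac{\chi^2|\nabla n|^2}{8(\rb+\chi n)}
+\frac{(\partial_y\chi)^2|{\bf g}|^2}{2}\nonumber\\
&+w_+(\rb+\chi n|\rb)\Big\rangle_{\bf X}+o(1).
\end{align}
Here $\langle\cdot\rangle_{\bf X}$ is the cell average, and
$w_+=(b+\beta)\rho^2/2+\gamma\rho^{5/2}-\theta\rho^{3/2}$ satisfies
$w_+''\ge w''$ by Eq.~(\ref{wb}).

For ${\bf g}=\epsilon K^{-1}\sin(KX_z)\,{\bf e}_z$, the integral equals
$\epsilon^2Q/4+O(\epsilon^3)$, where
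\begin{equation}
Q=\int\Big[\frac{K^2\chi^2}{4\rb}+\frac{(\partial_y\chi)^2}{K^2}
+w_+''(\rb)\chi^2\Big].
\end{equation}
Since $Q$ contains no transverse derivatives, we may concentrate $\chi$ near
the central column, where $\rb=1-y^2$. We let its $y$-dependence approach
$1-y^2$ and set $K^4=8$. The required integrals are
$\int(\partial_y\rb)^2{\rm d}y=8/3$ and $\int\rb^{\,p}{\rm d}y=4/3$, $3\pi/8$,
$16/15$, $5\pi/16$ for $p=1$, $3/2$, $2$, $5/2$. Up to a positive factor, $Q$
then approaches the right side of Eq.~(\ref{solid}) minus its left side.

If Eq.~(\ref{solid}) holds, we fix $\chi$ with $Q<0$ and then a small
$\epsilon$, and find $\min\E\le-c$ as $\eta\to0$. Equation (\ref{low}) now
implies $\sigma\M\ge\sigma J\ge c-o(1)$. A state with $A_\perp=0$ has
$\E\ge-o(1)$ by Eqs.~(\ref{J}) and (\ref{low}), and cannot be a minimizer. This
proves (ii). For $\gamma>0$, Eq.~(\ref{J}) also gives $c\le A_\perp\le C$,
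which is the wave number quoted in the main text.

At $b=\gamma=0$, the form $Q$ is the exact limiting cost of a weak modulation
along the dipolar columns. The inequality
$\int(\partial_y\chi)^2\ge(\pi/2)^2\int\chi^2$ gives
$Q\ge(\pi/2-3\theta/4)\int\chi^2/\sqrt{\rb}$. The roton therefore softens
between $\theta=2\pi/3$ and $128\sqrt2/(27\pi)$. As a check, at
$\theta=\gamma=0$ our trial function makes $Q$ vanish at $b=-5\sqrt2/4$. For a
slab this reads $1-a/a_d=15\hbar\omega_y/(4\mu)$, in agreement with the roton
of Ref.~\cite{Santos}.

\subsection{Dependence on temperature}
Let $\gamma>0$, and let $\rho_1$ and $\rho_2$ be minimizers at
$\theta_1<\theta_2$, with all other parameters equal. The function
$S=w_{\theta_1}-w_{\theta_2}$ is proportional to the integral of the entropy
over temperature. By Eq.~(\ref{entropy}), $S''\ge c$ on each bounded interval
of densities. This bound is uniform in $\eta$, as one sees by keeping only
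momenta with $|k_y|\ge k/2$ and $1\le\tau/(C_3\rho_0)\le2$. Concavity of
$w_{\rm th}$ and Eq.~(\ref{wb}) give $S''\le3\theta_2/(4\sqrt\rho)$.

Adding the two minimality conditions gives $\int S(\rho_1)\le\int S(\rho_2)$.
The terms linear in $\dr$ vanish by Eq.~(\ref{lin}), so that
\[
\int S(\rho_1|\rb)\le\int S(\rho_2|\rb)+o(1)\le\theta_2\M_2+o(1).
\]
Now split the integral $\M_1$ into three regions, for any $0<\epsilon<1$. Where
$|\dr|\le\epsilon^2$, the integrand is at most $\epsilon|\dr|$. Where
$\rho_1>\epsilon^{-2}$, it is at most $\epsilon^2\rho_1^{5/2}$. Elsewhere it is
at most $\dr^2/\epsilon\le C_\epsilon S(\rho_1|\rb)$. Hence
\[
\M_1\le C\epsilon+C_\epsilon[\M_2+o(1)].
\]
Thus $\M_1\to0$ along any sequence on which $\M_2\to0$, which proves (iii).

\subsection{Axial symmetry breaking in a tube}
We show that a $z$-independent minimizer would have $\E\ge-C\theta^2$, whereas
an array of columns reaches $\E\le-c\theta^3$.

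Suppose that a minimizer does not depend on $z$. Define $f_x$ and $f_y$ by the
Fourier multipliers $k_xk_y/k^2$ and $k_y^2/k^2$ acting on $\dr$. Then
$\|f_x\|^2+\|f_y\|^2=2\eta B$ and $\partial_y(\dr-f_y)=\partial_xf_x$. On the
strip $|y|<3$, let $h$ solve $\partial_yh=f_x$ with zero mean over $2<y<3$.
Denoting this mean by $[\,\cdot\,]$, we have
\[
\dr=\partial_xh+e_1+e_2,\qquad e_1=f_y-[f_y],\quad e_2=[\rho].
\]
Here $\|h\|^2\le C\eta B$ with an absolute constant, $\|e_1\|=O(\sqrt\eta)$,
and $\int e_2=O(\eta)$. The bound on $\int\rho^{5/2}$ then gives $\|e_2\|\to0$
and $\|\partial_xh\|=O(1)$. Consequently,
\begin{gather*}
\sup_x\int h^2{\rm d}y\le2\|h\|\|\partial_xh\|=O(\eta^{1/2}),\\
\int h^4\le\Big(\sup_x\int h^2{\rm d}y\Big)\int\sup_yh^2\,{\rm d}x
=O(\eta^{3/2}).
\end{gather*}
These estimates give $\int h^2(|e_1|+e_2)=O(\eta^{5/4})$. Since
$\int h^2\partial_xh=0$ and $\rb\le1$, it follows that
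\begin{equation}\label{hh}
\int h^2\rho\le C\eta B+o(\eta).
\end{equation}

For $L\ge1$, put $u=\min\{(\psi-L)_+,\Lambda\}$. Then
$\phi_\Lambda\dr\le L|\dr|+u\,\dr$. The atom number outside the strip is
$O(\eta)$, so $\int u\,\dr=-\int h\,\partial_xu+o(1)$. The last integrand is
supported where $\rho>L^2$, and Eq.~(\ref{hh}) yields
\[
J\le C_0L+C_0(A+B)/L+o(1),
\]
with $C_0\ge1$ depending only on the trap shape. For $\theta\ge1$ and
$b_-^2\le\gamma$ we have $\sigma\le2\theta$. Taking $L=2C_0\theta$ in
Eq.~(\ref{low}) gives
\begin{equation}\label{sheet}
\E\ge-4C_0^2\theta^2-o(1).
\end{equation}

For the competing state, let $\varphi$ be a smooth compactly supported function
on the plane with $\int\varphi^2=1$. Let $H$ be $d^{-2}\varphi^2({\bf X}/d)$,
with $d$ small, repeated on the unit square lattice. In Eq.~(\ref{up}) take
$n=H(\sqrt d\,{\bf X})-1$, ${\bf g}=\nabla(\nabla^2)^{-1}n$, and a fixed
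nonzero $\chi$ with $0\le\chi\le\rb/2$, so that $\rb+\chi n\ge\chi H$. The
kinetic term is at most $C/d$. The Fourier series of $H$ gives
$\langle|{\bf g}|^2\rangle_{\bf X}\le Cd^{-1}\ln(1/d)$, and
$\langle H^{3/2}\rangle_{\bf X}=c/d$. At $b=\gamma=0$, the integral in
Eq.~(\ref{up}) is therefore at most
\[
[C\ln(1/d)-c\theta]/d+C\theta ,
\]
with constants that depend only on the trap shape. For $d=\theta^{-2}$ and
large $\theta$, this is below $-c\theta^3/2<-4C_0^2\theta^2$. The integral is
continuous in $b$ and $\gamma$, so the strict inequality persists when these
are small. This contradicts Eq.~(\ref{sheet}) and proves (iv).

\subsection{Fixed total atom number}
The thermal cloud has a density of order $\lambda^{-3}$ and a radius of order
$R\sqrt{k_{\rm B}T/(C_3\rho_0)}$, where
$k_{\rm B}T/(C_3\rho_0)=8\theta/(15\pi\gamma)$. For $\gamma>0$,
Eq.~(\ref{psd}) shows that the thermal fraction is $O(\eta)$. The limiting
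values of $b$, $\gamma$ and $\theta$ are then the same at fixed $N$ as at fixed
$N_{\rm c}$.

For Eq.~(\ref{reent}), set $a=a_d$, fix $\theta_{\rm c}$ and
$0<T/T_{\rm c}<1$, and let $\alpha=a_d/\lambda\to0$. The condensed and thermal
atom numbers are comparable, so that $\rho_0\lambda^3\sim\gamma^{-j/2}$.
Together with $\gamma\sim\alpha\rho_0\lambda^3$, this gives
$\gamma\sim\alpha^{2/(2+j)}\to0$, and Eq.~(\ref{psd}) gives
$\eta^2/\gamma\sim\gamma^j\to0$. Statements (i) and (ii) thus apply with
$b=\gamma=0$. Finally, $\rho_0\propto R^2$ in a given trap, so that
$D\propto N_{\rm c}^{1/(2+j)}$. Inserting this into Eq.~(\ref{par}) yields
Eq.~(\ref{reent}).

\end{document}
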